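# Concentrated vortices in the lake equations beyond the logarithmic time scale

Claude

*Autonomous unpublished manuscript*

**Abstract.** A vortex of size $\varepsilon$ in a lake moves along a level line of the depth with speed of order $L=\ln(1/\varepsilon)$. For general lakes this was known for times $O(1/L)$, that is, for a bounded number of revolutions. We prove it for one vortex of arbitrary profile up to time $c\ln L$. For several vortices of arbitrary signs we prove convergence, with the optimal rate $1/L$, up to the first collision. For nearly circular cores we derive the next term of the motion law and confine the whole support, for times up to $\varepsilon^{-1/20}$.

## 1. Introduction

The lake equations with depth $b$ are
$$\partial_t\omega+\operatorname{div}(u\omega)=0,\qquad u=b^{-1}\nabla^\perp\psi,\qquad-\operatorname{div}(b^{-1}\nabla\psi)=\omega,$$
where $v^\perp=Jv=(v_2,-v_1)$. Richardson [R] found formally that a vortex of size $\varepsilon$ and circulation $\gamma_i$ is located at time $t$ near $z_i(Lt)$, where
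$$z_i'=\frac{\gamma_i}{4\pi}\nabla^\perp\ln b(z_i),\qquad z_i(0)=z_i^0. \tag{1}$$

### Previous results

- Dekeyser and Van Schaftingen [DV, Theorem 1.1] proved this for one vortex and $t\le T/L$. They assume that $b$ is positive up to the shore and constant on each of its components.
- The best result I know for general lakes is due to Hientzsch, Lacave and Miot [HLM]. It allows vanishing depth and several vortices on distinct compact components of level sets, again for $t\le T/L$. The supports stay in $\{|b-b(z_i^0)|\le CL^{-k}\}$ for $k<1/4$. They leave open the second term of the motion law, and the case of vortices on a common level line. In that case they expect their method to stop short of the first collision.
- Longer times are known for two related models with a continuous symmetry, and hence an extra conservation law: $t\lesssim1$ for one helical filament [GZ], and all times for one vortex ring [GJZ]. For several rings, [DHLM] obtains radial confinement at scale $L^{-1/2}$ for short times.
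- For constant depth, long-time results for nearly circular vortices are in [M] and [P].

### Setting

Let $D=D_0\setminus\bigcup_kI_k$ be a bounded planar domain with finitely many islands $I_k$, which are disjoint closed Jordan domains in $D_0$. Let $b\in C^3(D)$ be positive and bounded. It may vanish or be nonconstant at the shore.

Let $\mathcal X$ be the completion, for $\|\phi\|^2=\int_Db^{-1}|\nabla\phi|^2$, of the functions in $C_c^\infty(D_0)$ that are constant near each island. The stream function $\psi=\mathcal G\omega+\psi_0\in\mathcal X$ is defined by
$$\int_Db^{-1}\nabla\psi\cdot\nabla\phi=\int_D\omega\phi+\sum_kc_k\,\phi|_{I_k}\qquad(\phi\in\mathcal X).$$
Here the $c_k$ are the conserved circulations, and $\psi_0$ corresponds to $\omega=0$.

A *solution* is a bounded $\omega$ whose velocity generates a flow of homeomorphisms of $D$ along which $\omega/b$ is constant. This flow preserves $b\,dx$. The weak solutions of [DV] and [HLM, §2.1] are of this kind. A density is *transported* if it is the push-forward of its initial value.

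Fix $M>0$, nonzero $\gamma_1,\dots,\gamma_n$ and distinct points $z_i^0\in D$. Throughout, $\varepsilon$ is small enough. Constants $c,C>0$ do not depend on $\varepsilon$, $t$ or the solution, and are locally uniform in $(\gamma_i,z_i^0,c_k)$.

The function $\ell(x)=\ln(1+|x|/\varepsilon)$ is subadditive. For $a\in D^n$ put
$$W(\omega,a)=\inf\sum_i|\gamma_i|\int\ell(x-a_i)\,\mu_i(x)\,dx,$$
where the infimum is over probability densities $\mu_i$ with $\omega^\pm=\sum_{\pm\gamma_i>0}|\gamma_i|\mu_i$. The mass of $|\omega|$ outside the discs $B(a_i,\sqrt\varepsilon)$ is at most $2W/L$. Our hypothesis is
$$|\omega_0|\le M\varepsilon^{-2}b,\qquad W(\omega_0,z^0)\le M. \tag{A}$$
It holds for the data of [HLM]. It also holds for those of [DV, Theorem 1.1], after normalizing the circulation and taking for $\varepsilon$ their length $\rho$; see the proof of [DV, Proposition 4.3]. Like [HLM], we use one more derivative of $b$ than [DV].

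### New results

Let $\mathcal C_i$ be the connected component of $\{b=b(z_i^0)\}\subset D$ that contains $z_i^0$. We drop the index when $n=1$.

**Theorem 1 (one vortex, long times).** *Let $n=1$, assume (A), and let $\mathcal C$ be compact. There are points $a(t)$ and a $C^1$ curve $q$ such that, for $0\le t\le c\ln L$,*
$$W(\omega(t),a(t))+L^2|a-q|+L\,|b(q)-b(z^0)|+\Big|\dot q-\frac{\gamma L}{4\pi}\nabla^\perp\ln b(q)\Big|\le Ce^{Ct}.$$
*For fixed $\delta>0$, the kinetic energy outside $B(q,\delta)$ stays bounded. If $\nabla b\ne0$ on $\mathcal C$, then the 1-Wasserstein distance satisfies*
$$W_1\big(\omega(t)/\gamma,\ \delta_{z(Lt)}\big)\le C\,(t+1/L)\,e^{Ct}. \tag{2}$$

Thus the vortex stays concentrated on its level line for a number of revolutions of order $L\ln L$. It is asymptotic to $z(Lt)$ whenever $t\to0$.

This last range and the error $t$ in (2) are optimal. Indeed, the same datum satisfies (A) with $(2\varepsilon,4M)$ in place of $(\varepsilon,M)$, while $|z(Lt)-z((L-\ln2)t)|\ge ct$ for $t\le c$. The same argument shows that the rate $1/L$ in the next theorem is optimal.

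**Theorem 2 (several vortices).** *Assume (A). If the $\gamma_i$ do not all have the same sign, assume also*
$$\operatorname{supp}\omega_0^\pm\subset\bigcup_{\pm\gamma_i>0}B(z_i^0,L^{-1/2}). \tag{S}$$

*(a) Suppose the solutions of (1) stay in $D$ and do not collide on $[0,T]$. Then for $t\le T/L$ there are points $a_i(t)$ with*
$$W(\omega(t),a(t))\le C,\qquad|a_i(t)-z_i(Lt)|\le C/L.$$
*Under (S), $\operatorname{supp}\omega^\pm(t)$ lies within $CL^{-1/2}$ of $\bigcup_{\pm\gamma_i>0}z_i([0,Lt])$.*

*(b) Suppose the $\mathcal C_i$ are compact and distinct. There are $T_0>0$ independent of $\varepsilon$, points $a_i(t)$ and $C^1$ curves $q_i$ such that, for $t\le T_0$,*
$$W(\omega(t),a(t))+L^2|a_i-q_i|+\Big|\dot q_i-\frac{\gamma_iL}{4\pi}\nabla^\perp\ln b(q_i)\Big|\le C.$$

To state the second-order law, write the kernel of $\mathcal G$ as
$$G(x,y)=\beta(x)\beta(y)N(x-y)+H(x,y),\qquad\beta=\sqrt b,\quad N(x)=\tfrac1{2\pi}\ln\tfrac1{|x|}.$$
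Put $\mathcal R(x)=H(x,x)$, and define
$$\mathcal K(q)=\sum_i\Big(\frac{\gamma_i^2}2\mathcal R(q_i)+\gamma_i\psi_0(q_i)\Big)+\sum_{i<j}\gamma_i\gamma_jG(q_i,q_j),\qquad\Lambda(\mu)=\iint\ln\frac1{|x-y|}\,\mu(x)\mu(y).$$
Let $\mu^*$ denote the symmetric decreasing rearrangement of $\mu$.

**Theorem 3 (nearly circular cores).** *Let $\omega_0=\sum\gamma_i\mu_i^0$, where $\mu_i^0\le M\varepsilon^{-2}$ is a probability density supported in $B(z_i^0,M\varepsilon)$. Assume $\Lambda((\mu_i^0)^*)-\Lambda(\mu_i^0)\le\varepsilon^{1/3}$. Let $\mu_i(t)$ be the transported densities, and put*
$$\Lambda_i(x)=\Lambda((\mu_i^0)^*)+\frac12\ln\frac{b(x)}{b(z_i^0)},\qquad\mathcal H(q)=\sum_i\frac{\gamma_i^2}{4\pi}b(q_i)\Lambda_i(q_i)+\mathcal K(q).$$
*Let $\mathcal Q\subset D^n$ be a compact set of configurations of distinct points, with $z^0$ in its interior. There are $C^1$ curves with $q_i(0)=z_i^0+O(\varepsilon)$ such that, for $t\le\varepsilon^{-1/20}$ and until $q$ leaves $\mathcal Q$,*
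$$\operatorname{supp}\mu_i(t)\subset B(q_i,C\varepsilon^{1/8}),\qquad\Big|\dot q_i-\frac{\nabla_{q_i}^\perp\mathcal H(q)}{\gamma_ib(q_i)}\Big|\le C\varepsilon^{1/3}.$$
*If $n=1$ and $\mathcal C$ is compact, this holds on all of $[0,\varepsilon^{-1/20}]$.*

Every bounded, compactly supported, radially nonincreasing profile is allowed. In a flat region $\mathcal H-\mathcal K$ is constant, so Theorem 3 answers [DV, Open problem 4] for these data.

As a formal check, take $b=r$, $\mathcal R=\frac r{2\pi}(\ln8r-2)$ and a uniform disc, for which $\Lambda=L+\frac14$. The law gives Kelvin's ring speed $\frac\gamma{4\pi r}(\ln\frac{8r}\varepsilon-\frac14)$.

**Method.** Deducing concentration from energy goes back to Turkington [T]. For long times one must also prevent the vortex from moving to deeper water while spreading. The main new ingredient is an almost conserved quantity that replaces the missing conservation law (§3, Step 3).

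The symmetrization of the weak formulation is that of Delort and Schochet. Logarithmic transport costs appear in [S]. Section 4 follows the confinement strategy of [MP], with exponential weights as in [ISG]. The rearrangement deficit is used for the Euler equations in [M].

## 2. Preliminaries

**Lemma 4.** *The function $\psi_0$ is bounded and $C^3$ in $D$. The kernel $G$ is symmetric and $C^3$ off the diagonal. Moreover:*

*(a) $H\in C^{1,1/2}_{\rm loc}(D\times D)$ and $\mathcal R\in C^2(D)$;*

*(b) $H$ and $\nabla_xH$ are bounded on $K\times D$ for each compact $K\subset D$;*

*(c) $0\le\int f\,\mathcal Gf\le C\iint(1+|N(x-y)|)\,|f(x)||f(y)|$.*

*Proof.* Since $b$ is bounded, $\mathcal X$ embeds in $H_0^1(D_0)$. It is also stable under truncation. Stampacchia's argument therefore gives $\psi_0\in L^\infty$ and $\|\mathcal Gf\|_\infty\le C\|f\|_2$. So $\mathcal G$ has a symmetric kernel with $\|G(\cdot,y)\|_2\le C$. The $C^3$ statements follow from interior Schauder estimates.

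Put $h=H/(\beta(x)\beta(y))$ and $w=\beta\Delta(1/\beta)\in C^1$. From $-\operatorname{div}(b^{-1}\nabla(\beta g))=\beta^{-1}(-\Delta+w)g$ we get
$$\Delta_xh=w(x)(N+h),\qquad(\Delta_x+\Delta_y)h=(w(x)+w(y))(N+h).$$
The second equation gives $h\in W^{2,p}_{\rm loc}(D\times D)$ for all $p<\infty$. Applying $\partial_{x_k}+\partial_{y_k}$, which annihilates $N(x-y)$, gives the same for $(\partial_{x_k}+\partial_{y_k})h$. This proves (a).

The first equation bounds $\beta(y)h(\cdot,y)$ in $H^2_{\rm loc}$, and then in $W^{2,p}_{\rm loc}$, uniformly in $y\in D$. This proves (b).

Finally, $\int f\,\mathcal Gf=\|f\|_{\mathcal X^*}^2\le(\sup b)\|f\|^2_{H^{-1}(B)}$ for a disc $B\supset D_0$. This gives (c). ∎

For a test function $\phi$ put $X_\phi=b^{-1}\nabla^\perp\phi$. With $p=N*(\beta\omega)$, the velocity is
$$u=\beta^{-1}\nabla^\perp p+pX_\beta+v,\qquad v=b^{-1}\nabla^\perp\Big(\psi_0+\int H(\cdot,y)\,\omega(y)\,dy\Big). \tag{3}$$
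It is continuous in $(t,x)$, and $|v|\le C$ on compact sets. For $\phi\in C^2_c(D)$, symmetrization gives
$$\frac d{dt}\int\phi\,\omega=\mathcal S(\phi)+\int\nabla\phi\cdot(pX_\beta+v)\,\omega, \tag{4}$$
$$\mathcal S(\phi)=\frac1{4\pi}\iint\beta(x)\beta(y)\frac{(X_\phi(x)-X_\phi(y))\cdot(x-y)}{|x-y|^2}\,\omega(x)\omega(y).$$

A bounded transported density $f$ is Lipschitz in time with values in $\mathcal X^*$, because $|\int fu\cdot\nabla\phi|\le\|f\|_\infty\|\psi\|\|\phi\|$. Hence
$$\frac d{dt}\,\frac12\int f\,\mathcal Gf=\int f\,u\cdot\nabla\mathcal Gf. \tag{5}$$
In the same way $E=\frac12\int\omega\,\mathcal G\omega+\int\omega\psi_0$ is conserved, since $u\cdot\nabla\psi=0$.

We always have $|\omega|\le C\varepsilon^{-2}$. We shall use the identity
$$2\pi N(x)=L-\ell(x)+\ln(1+\varepsilon/|x|) \tag{6}$$
and the standard bound $\int|f(y)|\,|x-y|^{-1}dy\le C\|f\|_1^{1/2}\|f\|_\infty^{1/2}$. If $|f|\le C\varepsilon^{-2}$ and $\|f\|_1\le C$, then for $x\in D$
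$$\int\ln\Big(1+\frac\varepsilon{|x-y|}\Big)|f(y)|\,dy\le C,\qquad\int|N(x-y)||f(y)|\,dy\le CL\|f\|_1+C\varepsilon. \tag{7}$$
The first inequality follows from the standard bound. For the second, split the integral at $|x-y|=\varepsilon^2$.

## 3. The concentration estimate

Write $S^r$ for the closed $r$-neighbourhood of a set $S$. Fix open sets $U_i\Subset D$ with disjoint closures, compact sets $K_i\subset U_i$, and cutoffs $\chi_i\in C_c^3(U_i;[0,1])$ equal to $1$ on $K_i^{2\delta}$ for some $\delta>0$. Put $\kappa=0$ if $\nabla\chi_i\cdot\nabla^\perp b\equiv0$ for all $i$, and $\kappa=1$ otherwise.

Define
$$F(t)=1+\min\{W(\omega(t),a):a_i\in K_i^\delta\},$$
and let $a(t)$ be a minimizer. Pushing decompositions forward by the flow shows that $F$ is continuous.

Let $q_i(t)$ be the minimizer of the strictly convex function $q\mapsto\int\sqrt{1+L^2|x-q|^2}\,\chi_i|\omega|\,dx$. It is continuous in $t$ as long as $\chi_i\omega\not\equiv0$, and is characterized by
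$$\int Z(x-q_i)\,\chi_i|\omega|\,dx=0,\qquad Z(\xi)=\frac\xi{\sqrt{1+L^2|\xi|^2}}. \tag{8}$$
Note that $|D^kZ|\le CL^{k-1}$ for $0\le k\le3$, that $DZ(0)=\mathrm{Id}$, and that $D^2Z(0)=0$.

Call a time interval *admissible* if, throughout it, $F\le\sqrt L$, $q_i\in K_i$, and $\gamma_i\omega\ge0$ in $U_i$.

**Proposition 5.** *On an admissible interval starting at $t_0$,*
$$L^2|a_i-q_i|+\Big|\dot q_i-\frac{\gamma_iL}{4\pi}\nabla^\perp\ln b(q_i)\Big|+\Big|4\pi E-L\sum_j\gamma_j^2b(q_j)\Big|\le CF, \tag{9}$$
$$F(t)\le CF(t_0)+C\int_{t_0}^t(F+\kappa F^2). \tag{10}$$

*Proof.* **Step 1: cores and halo.** Call $\omega_i^c=\omega1_{B(a_i,\sqrt\varepsilon)}$ the $i$-th core and $\omega^h=\omega-\sum\omega_i^c$ the halo. The definition of $W$ gives
$$\|\omega^h\|_1+\Big|\int\omega_i^c-\gamma_i\Big|\le\frac{CF}L,\qquad\int\ell(x-a_i)\,\chi_i|\omega|\le CF. \tag{11}$$
Since $|Z|\le1/L$, equation (8) gives $|Z(a_i-q_i)|\le C\sqrt\varepsilon+CF/L^2$. Hence
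$$|x-q_i|\le CF/L^2\quad\text{on }B(a_i,\sqrt\varepsilon). \tag{12}$$
This argument applies to any $a\in\prod K_i^\delta$ with $1+W(\omega,a)\le\sqrt L$, with that quantity in place of $F$. It does not use the other admissibility conditions.

By (7), $|p|\le CL$ everywhere and $|p|\le CF$ on $\operatorname{supp}\nabla\chi_i$. On the $i$-th core, (6), (7), (11) and the subadditivity of $\ell$ give
$$\Big|p(x)-\frac{L\gamma_i\beta(q_i)}{2\pi}\Big|\le C\big(F+\ell(x-a_i)\big). \tag{13}$$

**Step 2: the speed.** By (11) and (12), $\int DZ(x-q_i)\chi_i\omega=\gamma_i\mathrm{Id}+O(F/L)$. By the sign condition, (8) holds with $\omega$ in place of $|\omega|$. So $q_i$ is $C^1$, and $(\gamma_i\mathrm{Id}+O(F/L))\dot q_i$ equals the right side of (4) for $\phi=\chi_iZ(\cdot-q_i)$, taken componentwise.

The kernel of $\mathcal S(\phi)$ is $O(L)$ everywhere, so pairs involving the halo contribute $O(F)$. It is $O(1)$ for two different cores, and zero within core $j\ne i$. Within core $i$ it is $O(F)$, by (12) and $|D^2Z(\xi)|\le CL^2|\xi|$. Thus $\mathcal S(\phi)=O(F)$.

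The $v$-term is $O(1)$. In the $p$-term the halo contributes $O(F)$. By (13), the core contributes
$$\frac{L\gamma_i^2}{2\pi}(\beta X_\beta)(q_i)+O(F)=\frac{L\gamma_i^2}{4\pi}\nabla^\perp\ln b(q_i)+O(F).$$
This proves the bound on $\dot q_i$ in (9).

**Step 3: almost conserved quantities.** Put $\Gamma_i=\int\chi_i\omega$. Since $\nabla\chi_i$ vanishes on all cores, (4) gives
$$L|\dot\Gamma_i|\le C(F+\kappa F^2). \tag{14}$$

Next let $A_i=(b\,D^2\ln b)(q_i)$. With $Z=Z(x-q_i)$, define
$$\zeta_i=\tfrac12Z\cdot A_iZ,\qquad\phi_i=\chi_i\,(b-\zeta_i),\qquad B_i=\int\phi_i\,\omega.$$
The correction $\zeta_i$ is chosen so that
$$DX_{\phi_i}(q_i)=JD^2\ln b(q_i)-JA_i/b(q_i)=0.$$
It satisfies $|D^k\zeta_i|\le CL^{k-2}$ for $0\le k\le3$, as well as $|\nabla\zeta_i|\le C|Z|$ and $|\partial_t\zeta_i|\le CL|Z|$. Also $\int|Z|\chi_i|\omega|\le CF/L^2$. We now estimate each term of $\dot B_i$.

- The term $\int\omega\,\partial_t\phi_i$ is $O(F/L)$.
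- Since $\nabla b\cdot X_\beta=0$, the $p$-term equals $\int p\,[(b-\zeta_i)\nabla\chi_i-\chi_i\nabla\zeta_i]\cdot X_\beta\,\omega$. This is $O((F+\kappa F^2)/L)$.
- The kernel of $\mathcal S(\phi_i)$ is bounded, so pairs involving the halo contribute $O(F/L)$. Within core $i$ the kernel is $O(F/L)$, by (12), $DX_{\phi_i}(q_i)=0$ and $|D^2X_{\phi_i}|\le CL$. Cores $i$ and $j\ne i$ together contribute
$$\gamma_i\gamma_j\nabla\ln b(q_i)\cdot\nabla_x^\perp(G-H)(q_i,q_j)+O(F/L),$$
where we used $\nabla b\cdot\nabla^\perp\beta=0$. Other pairs of cores contribute nothing.
- By Lemma 4(a), (b) and (12), the $v$-term equals
$$\gamma_i\nabla\ln b(q_i)\cdot\nabla^\perp\Big(\psi_0+\sum_j\gamma_jH(\cdot,q_j)\Big)(q_i)+O(F/L).$$

Adding these terms,
$$\dot B_i=\nabla\ln b(q_i)\cdot\nabla^\perp_{q_i}\mathcal K(q)+O\big((F+\kappa F^2)/L\big).$$
By Step 2,
$$4\pi\frac d{dt}\mathcal K(q)=L\sum_i\gamma_i\nabla^\perp\ln b(q_i)\cdot\nabla_{q_i}\mathcal K+O(F).$$
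The leading terms cancel because $J$ is antisymmetric. We obtain
$$\Big|\frac d{dt}\Big(L\sum_i\gamma_iB_i+4\pi\mathcal K(q)\Big)\Big|\le C(F+\kappa F^2). \tag{15}$$

**Step 4: energy.** Put $\omega_i=\chi_i\omega$ and $\omega_r=\omega-\sum\omega_i$. The remainder $\omega_r$ has mass $O(F/L)$ and vanishes on the discs $B(a_i,\delta)$. By Lemma 4(b), (c) and (7), the quadratic terms of $E$ involving $\omega_r$ are $O(F^2/L)=O(1)$. The terms with $\psi_0$, the interactions of $\omega_i$ with $\omega_j$ for $j\neq i$, and the terms $\iint H\omega_i\omega_i$ are bounded. So (6) and (7) give
$$4\pi E=\sum_i\Big[L\Big(\int\beta\omega_i\Big)^2-\mathcal J_i\Big]+O(1),\qquad\mathcal J_i=\iint\beta(x)\beta(y)\,\ell(x-y)\,\omega_i(x)\omega_i(y).$$

By (11) and (12) we have $0\le\mathcal J_i\le CF$, $\int\beta\omega_i=\gamma_i\beta(q_i)+O(F/L)$ and $B_i=\gamma_ib(q_i)+O(F/L)$. This completes (9). It also shows that $Y=L\sum\gamma_iB_i-4\pi E$ satisfies $|Y|\le CF$.

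Conversely, $\omega_i$ has one sign, so the Cauchy–Schwarz inequality gives
$$\Big(\int\beta\omega_i\Big)^2\le\Gamma_i\int b\,\omega_i\le\gamma_iB_i+C|\Gamma_i-\gamma_i|+CL^{-2}.$$
Therefore $\sum\mathcal J_i\le Y+CL\sum|\Gamma_i-\gamma_i|+C$.

Averaging over the $i$-th core yields a point $a_i'\in B(a_i,\sqrt\varepsilon)$ with $\int\ell(x-a_i')|\omega_i|\le C\mathcal J_i$. Since $q_i\in K_i$, we have $a_i'\in K_i^\delta$. Assign the density $\min(1,\gamma_i/\Gamma_i)|\omega_i|$ to $a_i'$, and complete this to a decomposition of $\omega^\pm$ in any way. The mass used in the completion is at most $\sum|\Gamma_i-\gamma_i|$, and $\ell\le CL$. Hence
$$F\le C\Big(1+|Y|+L\sum_i|\Gamma_i-\gamma_i|\Big).$$
At $t_0$ the right side is at most $CF(t_0)$. Since $E$ is constant and $\mathcal K(q)$ is bounded, (14) and (15) give (10). ∎

## 4. A barrier for the support

**Lemma 6.** *Let $0\le f\le C\varepsilon^{-2}$ be transported, with $\int f\le C$ and support in a fixed compact subset of $D$ for $t\le t_*$. Let $0<r\le1$, $m\ge\varepsilon$ and $\nu\ge0$. Let $\Theta:[0,t_*]\times\mathbb R^2\to[0,1]$ be $C^1$, with*
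$$|\nabla\Theta|\le C/r,\qquad|D^2\Theta|\le C/r^2,\qquad\Theta(0,\cdot)=0\text{ on }\operatorname{supp}f(0).$$
*Let $0\le f^h\le f$ satisfy $\int f^h\le Cm$ and $f^h=f$ on $\{\Theta>0\}$. With a fixed sign, put $u^h=\pm\beta^{-1}\nabla^\perp N*(\beta f^h)$. Suppose that*
$$\partial_t\Theta+(u-u^h)\cdot\nabla\Theta\le\nu\ \text{ on }\operatorname{supp}f,\qquad t_*(\nu+Lm/r^2)\le c,$$
*with $c$ small enough. Then $\Theta<1$ on $\operatorname{supp}f(t)$ for $t\le t_*$.*

*Proof.* Let $\phi=e^{16L\Theta}$. On the compact set,
$$|X_\phi(x)-X_\phi(y)|\le CL^2r^{-2}\big(\phi(x)+\phi(y)\big)|x-y|.$$
Since $\nabla\Theta=0$ where $\Theta=0$, we have $f\nabla\phi=f^h\nabla\phi$. Symmetrizing as in (4) gives $|\int f\,u^h\cdot\nabla\phi|\le CL^2r^{-2}m\int\phi f$. Thus
$$\frac d{dt}\int\phi f\le CL(\nu+Lm/r^2)\int\phi f,$$
and so $\int\phi f\le Ce^{2L}$. The mass of $f$ in $\{\Theta\ge1/2\}$ is therefore at most $C\varepsilon^6$.

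A point where $\Theta\ge3/4$ is at distance at least $r/C$ from $\{\Theta<1/2\}$. At such a point,
$$|u^h|\le Cm/r+C(\varepsilon^6\varepsilon^{-2})^{1/2}\le Cm/r.$$
Along a trajectory in $\operatorname{supp}f$ we thus have $\frac d{dt}\Theta\le\nu+Cm/r^2$ whenever $\Theta\ge3/4$. So $\Theta$ cannot reach $1$ by time $t_*$. ∎

**Corollary 7.** *Suppose that on $[0,t_*]$ we have $W(\omega,a)\le C$, and that $\operatorname{supp}\omega^+$ and $\operatorname{supp}\omega^-$ lie in two fixed disjoint compact subsets of $D$. Let $1/L\le r\le1$. Suppose that $\operatorname{supp}\omega_0^\pm$ and the points $a_i(t)$ with $\pm\gamma_i>0$ lie within $r/8$ of a set $S_\pm$. If $t_*\le cr^2$, then $\operatorname{supp}\omega^\pm(t)\subset S_\pm^r$ for $t\le t_*$.*

*Proof.* Take $f=\omega^\pm$, and let $f^h$ be its part outside the cores of that sign, so that $m=1/L$. Take for $\Theta$ a time-independent mollified indicator, equal to $0$ on $S_\pm^{r/2}$ and to $1$ outside $S_\pm^r$. By (3) and (7), $|u-u^h|\le C/r$ on $\operatorname{supp}f\cap\operatorname{supp}\nabla\Theta$. Apply Lemma 6 with $\nu=C/r^2$. ∎

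## 5. Proofs of Theorems 1 and 2

**Cutoffs with $\kappa=0$.** Suppose $\mathcal C_i$ is compact, and put $b_i=b(z_i^0)$. A compact component of a locally compact Hausdorff space has a basis of compact open neighbourhoods. Applying this to $\{b=b_i\}$, we find arbitrarily small open neighbourhoods $U_i\Subset D$ of $\mathcal C_i$ with $|b-b_i|>3\alpha$ on $\partial U_i$, for some $\alpha>0$. Take
$$K_i=\{x\in U_i:|b-b_i|\le\alpha\},\qquad\chi_i=1_{U_i}\,g(b-b_i),$$
where $g\in C_c^\infty((-3\alpha,3\alpha);[0,1])$ equals $1$ on $[-2\alpha,2\alpha]$. Then $\kappa=0$ and $F(0)\le1+M$. By Step 1 above, $|q_i(0)-z_i^0|\le C/L^2$.

**Proof of Theorem 1.** The sign condition is automatic. On an admissible interval starting at $0$, (10) and Gronwall's lemma give $F\le Ce^{Ct}$. Conservation of $E$ and (9) then give $|b(q)-b(z^0)|\le Ce^{Ct}/L$.

For $t\le c\ln L$ it follows that $F\le L^{1/4}$ and that $q$ is interior to $K$. By continuity the whole interval $[0,c\ln L]$ is admissible, and (9) gives the first assertion.

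The halo has energy $O(F^2/L)=O(1)$ by Lemma 4(c). For small fixed $\delta$, the stream function of the core is bounded outside $B(q,\delta/2)$ by Lemma 4(b). By Caccioppoli's inequality its energy outside $B(q,\delta)$ is bounded. This gives the energy statement.

If $\nabla b\ne0$ on $\mathcal C$, then $\mathcal C$ is a closed $C^3$ curve, traversed periodically by $z$. Choose $U$ inside a tubular neighbourhood where $\operatorname{dist}(x,\mathcal C)\le C|b(x)-b(z^0)|$. Write the point of $\mathcal C$ nearest to $x$ as $z(\tau(x))$. The function $\tau$ is $C^2$ modulo the period, and $\frac\gamma{4\pi}\nabla^\perp\ln b\cdot\nabla\tau=1$ on $\mathcal C$.

Therefore $\frac d{dt}\tau(q)=L+O(e^{Ct})$, which gives $|q(t)-z(Lt)|\le C(t+1/L)e^{Ct}$. Together with (11) and (12), this proves (2). ∎

**Proof of Theorem 2(b).** Use the cutoffs above, with disjoint $\overline{U_i}$. On an admissible interval $[0,t_*]\subset[0,1]$ we have $F\le C$. Then (9) gives $|\frac d{dt}b(q_i)|\le C$, so $q_i$ stays interior to $K_i$ for a fixed time.

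If both signs occur, fix $r\le1$ with $K_i^{2r}\subset U_i$. Add to the continuity argument the assumption $\operatorname{supp}\omega^\pm\subset\bigcup_{\pm\gamma_i>0}K_i^{2r}$, which implies the sign condition. Corollary 7 improves $2r$ to $r$ for $t\le cr^2$.

Thus a fixed interval $[0,T_0]$ is admissible, and (9) concludes the proof. ∎

**Proof of Theorem 2(a).** The sets $\Sigma_\pm=\bigcup_{\pm\gamma_i>0}z_i([0,T])$ are disjoint. To see this, write $z_i(s)=\Phi_{\gamma_is}(z_i^0)$, where $\Phi$ is the flow of $\frac1{4\pi}\nabla^\perp\ln b$. Suppose $z_i(s)=z_j(s')$ with $\gamma_i>0>\gamma_j$. Then $z_i$ and $z_j$ collide at time $(\gamma_is-\gamma_js')/(\gamma_i-\gamma_j)\in[0,T]$, which is excluded.

Fix $r_0$ such that the sets $\Sigma_\pm^{r_0}$ are disjoint and contained in $D$. Under (S), let $t_*\le T/L$ be maximal such that $\operatorname{supp}\omega^\pm\subset\Sigma_\pm^{r_0}$ on $[0,t_*]$. Otherwise $\omega$ has one sign, and we put $t_*=T/L$.

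Choose $\delta<r_0/4$ with $|z_i-z_j|>8\delta$ on $[0,T]$ for $i\neq j$. Split $[0,T]$ into finitely many intervals $[s_k,s_{k+1}]$ on which $|z_i-z_i(s_k)|\le\delta/2$. On the $k$-th interval use $K_i=\overline B(z_i(s_k),\delta)$ and $U_i=B(z_i(s_k),4\delta)$. The sign condition holds up to $t_*$.

Assume inductively that the two bounds in (a) hold at time $s_k/L$. By Step 1 of §3, at that time $F\le C$ and $|q_i-z_i(s_k)|\le C/L$. While admissibility lasts, $\int F^2dt\le T$, so (10) gives $F\le C$. Then (9) and Gronwall's lemma give $|q_i(t)-z_i(Lt)|\le C/L$. Hence admissibility lasts until $\min(s_{k+1}/L,t_*)$. After finitely many steps the two bounds hold on $[0,t_*]$.

Under (S), apply Corollary 7 on $[0,t]$ for each $t\le t_*$. Take $S_\pm=\bigcup_{\pm\gamma_i>0}z_i([0,Lt])$ and $r=C'L^{-1/2}$ with $C'$ large. This gives the support bound. Since $r<r_0$, it also shows that $t_*=T/L$. ∎

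## 6. Proof of Theorem 3

Put $R=\varepsilon^{1/8}$, $m=\varepsilon^{1/3}$ and $\eta=R^{1/2}m$. Write $A^\circ$ for the traceless part of a matrix $A$. Define
$$\bar q_i=\int x\,\mu_i,\qquad S_i=\int\big((x-\bar q_i)\otimes(x-\bar q_i)\big)^\circ\mu_i,\qquad q_i=\bar q_i+\tfrac12S_i\nabla\ln b(\bar q_i),$$
and the deficit $d_i=\Lambda_i(q_i)-\Lambda(\mu_i)$. Riesz's rearrangement inequality states that $\Lambda(\mu)\le\Lambda(\mu^*)$. With the hypothesis, it gives $|d_i(0)|\le m+C\varepsilon$.

Consider an interval $[0,t_*]\subset[0,\varepsilon^{-1/20}]$ on which $q\in\mathcal Q$ and, for all $i$,
$$|d_i|\le2m,\qquad\beta(q_i)|x-q_i|\le4R\ \text{ on }\operatorname{supp}\mu_i. \tag{16}$$
We prove the motion law on this interval and strictly improve both bounds in (16). The first assertion of the theorem then follows by continuity. We fix $i$ and drop it from $\mu,\gamma,q,\bar q,S,d$.

**Step 1: the deficit controls the halo.** By (16), $\Lambda(\mu)\ge L-C$. By (6) and (7), some $a\in\operatorname{supp}\mu$ satisfies $\int\ell(x-a)\mu\le C$. Hence
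$$P(x):=2\pi\,N*\mu(x)=L-\ell(x-a)+O(1).$$

The set $\{\mu>0\}$ has area $O(\varepsilon^2)$. Fix large constants $k\ll k'$, and let $\mu^h$ be the part of $\mu$ outside $B(a,k'\varepsilon)$. There is a density $\tilde\mu^h$ carried by $B(a,k\varepsilon)\cap\{\mu=0\}$ such that $\tilde\mu^h/b$ and $\mu^h/b$ are equimeasurable for $b\,dx$.

Put $\tilde\mu=\mu-\mu^h+\tilde\mu^h$. The quadratic form $\Lambda$ is nonnegative on bounded, compactly supported functions of integral zero. Therefore
$$\Lambda(\tilde\mu)\ge\Lambda(\mu)+2\int P\,(\tilde\mu^h-\mu^h)\ge\Lambda(\mu)+\int\mu^h.$$

The functions $\tilde\mu/b$ and $\mu^0/b$ are equimeasurable for $b\,dx$, and $b$ varies by $O(\varepsilon)$ on each of their supports. With $\theta=b(a)/b(z_i^0)$ and $\lambda=1+C\varepsilon$, comparing distribution functions gives
$$\tilde\mu^*(x)\le\lambda\theta\,(\mu^0)^*\big(\sqrt{\theta/\lambda}\;x\big).$$
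The logarithmic kernel is positive at these distances, so $\Lambda(\tilde\mu)\le\Lambda(\tilde\mu^*)\le\Lambda_i(a)+C\varepsilon L$. Thus
$$\int\mu^h\le d+C|a-q|+C\varepsilon L.$$
Since $|a-q|\le C\int|x-a|\mu\le C\varepsilon+CR\int\mu^h$, we conclude that
$$\int\mu^h\le Cm,\qquad|a-q|\le CRm,\qquad\iint|x-y|^{1/2}\mu(x)\mu(y)+\int|x-q|\,\mu+|S|\le C\eta. \tag{17}$$

**Step 2: the motion law.** Let $X$ be a vector field bounded in $C^2$ near $q$, with $\operatorname{div}(bX)=0$. By symmetry of $G$, the integral $\int\mu X\cdot\nabla\mathcal G\mu$ is half the $\mu\otimes\mu$-integral of $(X(x)\cdot\nabla_x+X(y)\cdot\nabla_y)G$. This kernel equals
$$\beta(x)\beta(y)\Big[\frac{(X\cdot\nabla\ln b)(x)+(X\cdot\nabla\ln b)(y)}2N(x-y)-\frac{(X(x)-X(y))\cdot(x-y)}{2\pi|x-y|^2}\Big]+(X\cdot\nabla\mathcal R)(x)+O(|x-y|^{1/2}).$$
Freeze the coefficients at $q$, using (7) and (17), and note that $\operatorname{div}X=-X\cdot\nabla\ln b$. This gives
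$$\int\mu X\cdot\nabla\mathcal G\mu=X(q)\cdot g-\frac{b(q)}{4\pi}DX(q):Q+O(L\eta), \tag{18}$$
where
$$g=\frac{\Lambda(\mu)+\frac12}{4\pi}\nabla b(q)+\frac12\nabla\mathcal R(q),\qquad Q=\iint\frac{((x-y)\otimes(x-y))^\circ}{|x-y|^2}\,\mu(x)\mu(y).$$

Put $\psi_e=\psi_0+\sum_{j\ne i}\gamma_jG(\cdot,q_j)$ and $u_e=X_{\psi_e}$. Near $q$, the field $u-\gamma X_{\mathcal G\mu}$ is bounded in $C^2$ and equals $u_e+O(\eta)$ in $C^1$. For a polynomial $\phi$ with bounded coefficients we therefore have
$$\int\mu\,u\cdot\nabla\phi=-\gamma\int\mu X_\phi\cdot\nabla\mathcal G\mu+(u_e\cdot\nabla\phi)(q)+O(\eta).$$
Apply (18), first with $\phi$ linear and then with $\phi=\frac12(x-\bar q)\cdot A(x-\bar q)$ for symmetric traceless $A$. Since $JQ$ is symmetric and traceless, we obtain
$$\dot{\bar q}=\frac{\gamma g^\perp}{b(q)}+u_e(q)+\frac\gamma{4\pi}JQ\,\nabla\ln b(q)+O(L\eta),\qquad\dot S=-\frac\gamma{2\pi}JQ+O(L\eta). \tag{19}$$
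The terms in $Q$ cancel in $\dot q$, which leaves
$$\dot q=\frac{\gamma g^\perp}{b(q)}+u_e(q)+O(L\eta)=V+O(m),\qquad V:=\frac{\nabla_{q_i}^\perp\mathcal H}{\gamma b(q)}. \tag{20}$$
The last equality uses $|d|\le2m$. This is the motion law.

**Step 3: the deficit is almost conserved.** Let $E_i=\frac12\int\mu\,\mathcal G\mu$. By (5), $\dot E_i$ is the left side of (18) with $X=u-\gamma X_{\mathcal G\mu}$. By (20), $u_e(q)\cdot g=\dot q\cdot g+O(L^2\eta)$. Hence
$$\dot E_i=\dot q\cdot g-\frac{b(q)}{4\pi}Du_e(q):Q+O(L^2\eta).$$
Define
$$\tilde\Lambda=\frac{4\pi E_i-2\pi\mathcal R(q)}{b(q)}+\frac{2\pi}\gamma Du_e(q):JS.$$
By (7) and (17), $\tilde\Lambda=\Lambda(\mu)+O(L\eta)$. By (19), $\frac{2\pi}\gamma J\dot S=Q+O(L\eta)$. Also $\frac d{dt}[Du_e(q)]=O(L)$. Therefore
$$\frac d{dt}\big[b(q)\tilde\Lambda\big]=\Big(\Lambda(\mu)+\frac12\Big)\frac d{dt}b(q)+O(L^2\eta).$$
It follows that $\frac d{dt}[\tilde\Lambda-\frac12\ln b(q)]=O(L^2\eta)$. Consequently
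$$|d(t)-d(0)|\le CL^2\varepsilon^{-1/20}\varepsilon^{1/16}\,m=o(m).$$
This improves the first bound in (16).

**Step 4: the support.** Put $\xi=x-q$, and work in the annulus $R/2\le\beta(q)|\xi|\le4R$. Let
$$u^*=X_{\gamma G(\cdot,q)+\psi_e},\qquad u^h=\gamma\beta^{-1}\nabla^\perp N*(\beta\mu^h).$$
The density $\mu-\mu^h$ has mass $1-O(m)$ and is supported within $CRm$ of $q$. So (3), (7) and Lemma 4(a) give
$$|u-u^h-u^*|\le C\big(m/R+Lm+(Rm)^{1/2}\big)\le Cm/R. \tag{21}$$

We now construct an approximate invariant of $u^*$. We have $|V|\le CL$ and $|\dot V|\le CL^2$. The quantity $\sigma=V\cdot\nabla\ln b(q)$ is bounded, and $\frac d{dt}\ln b(q)=\sigma+O(m)$.

Let $\varphi$ be the quadratic polynomial in $\xi$ that vanishes at $\xi=0$ and satisfies
$$\nabla^\perp\varphi=\big(b(q)+\nabla b(q)\cdot\xi\big)V-\tfrac12\sigma b(q)\,\xi.$$
It exists because the right side is divergence free. Then $X_\varphi=V-\frac\sigma2\xi+O(LR^2)$. Since $m\le R^2$, the operator $\mathsf D=\partial_t+X_\varphi\cdot\nabla$ satisfies
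$$\mathsf D\xi=-\tfrac\sigma2\xi+O(LR^2),\qquad\mathsf DN(\xi)=\tfrac\sigma{4\pi}+O(LR),\qquad\mathsf D\ln\big(\beta(x)\beta(q)\big)=\sigma+O(LR).$$

With $\psi_r=\gamma H(\cdot,q)+\psi_e$, define
$$\Psi=\gamma\beta(x)\beta(q)N(\xi)+\big[\psi_r(x)-\psi_r(q)\big]-\varphi,\qquad\rho=\frac12\ln b(q)-\frac{2\pi\Psi}{\gamma b(q)}.$$
The last two terms of $\Psi$ are $O(LR)$. We have $\mathsf D\varphi=O(L^2R)$, and Lemma 4(a) gives $\mathsf D[\psi_r(x)-\psi_r(q)]=O(LR^{1/2})$. Hence
$$\mathsf D\Psi=\sigma\Big(\Psi+\frac{\gamma b(q)}{4\pi}\Big)+O(LR^{1/2}).$$
The field $u^*-X_\varphi=X_\Psi$ is orthogonal to $\nabla\rho$. We obtain
$$(\partial_t+u^*\cdot\nabla)\rho=\mathsf D\rho=O(LR^{1/2}),\qquad\rho=\ln\big(\beta(q)|\xi|\big)+O(LR). \tag{22}$$

The function $\Psi+\varphi$ solves $\operatorname{div}(b^{-1}\nabla(\Psi+\varphi))=0$ and has bounded oscillation on a slightly larger annulus. Interior estimates give $|\nabla\rho|\le C/R$ and $|D^2\rho|\le C/R^2$.

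Let $\vartheta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. Put $\Theta=\vartheta(\rho-\ln R)$, extended by $0$ inside the annulus and by $1$ outside it. By (21) and (22), Lemma 6 applies with
$$f=|\gamma|\mu,\qquad f^h=|\gamma|\mu^h,\qquad r=R,\qquad\nu=C(LR^{1/2}+m/R^2).$$
Its smallness condition holds because
$$t_*(\nu+Lm/R^2)\le CL\,\varepsilon^{-1/20}\big(\varepsilon^{1/16}+\varepsilon^{1/12}\big)\to0.$$
So $\Theta<1$ on $\operatorname{supp}\mu$. Since $\ln3>1$, this gives $\beta(q)|\xi|\le3R$ there, which improves the second bound in (16).

Finally, let $n=1$ with $\mathcal C$ compact, and take for $\mathcal Q$ the set $K$ of §5. By (20), $\frac d{dt}\mathcal H(q)=O(Lm)$. Since $\mathcal H=\frac{\gamma^2L}{4\pi}b+O(1)$ on $K$, we get $|b(q)-b(z^0)|\le C/L$ for $t\le\varepsilon^{-1/20}$. So $q$ does not leave $K$. ∎

## References

[DHLM] M. Donati, L. E. Hientzsch, C. Lacave, E. Miot, *On the dynamics of leapfrogging vortex rings*, arXiv:2503.21604.

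[DV] J. Dekeyser, J. Van Schaftingen, *Vortex motion for the lake equations*, Comm. Math. Phys. 375 (2020); arXiv:1901.01717.

[GJZ] D. Guo, I.-J. Jeong, L. Zhao, *Global dynamics of a single vortex ring*, arXiv:2602.20131.

[GZ] D. Guo, L. Zhao, *Long time dynamics for helical vortex filament in Euler flows*, arXiv preprint (2024).

[HLM] L. E. Hientzsch, C. Lacave, E. Miot, *Dynamics of several point vortices for the lake equations*, Trans. Amer. Math. Soc. 377 (2024); arXiv:2207.14680.

[ISG] D. Iftimie, T. Sideris, P. Gamblin, *On the evolution of compactly supported planar vorticity*, Comm. Partial Differential Equations 24 (1999).

[M] D. Meyer, *Long time confinement of multiple concentrated vortices*, arXiv:2506.01477.

[MP] C. Marchioro, M. Pulvirenti, *Vortices and localization in Euler flows*, Comm. Math. Phys. 154 (1993).

[P] *Global persistence of nearly radial concentrated vortices in a bounded domain*, arXiv:2609.00645.

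[R] G. Richardson, *Vortex motion in shallow water with varying bottom topography and zero Froude number*, J. Fluid Mech. 411 (2000).

[S] C. Seis, *A quantitative theory for the continuity equation*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017).

[T] B. Turkington, *On the evolution of a concentrated vortex in an ideal fluid*, Arch. Rational Mech. Anal. 97 (1987).
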